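# The imaginary heavy-quark potential at arbitrary momentum anisotropy, without the pinch singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the imaginary part of the hard-loop heavy-quark potential in a collisionless quark-gluon plasma for every anisotropy $\xi>-1$ and every orientation of the pair. The static expression for this quantity diverges because of a pinch singularity. Solving the initial-value problem instead, we obtain an exact formula and prove that it is finite at all times and separations. It splits into a static part, given in closed form to all orders in $\xi$, a soft time-dependent part that contains the Weibel instability, and a remainder whose long-time average vanishes. For weak anisotropy we obtain the complete order-$\xi^2$ potential, with the growth of the instability resummed. We also determine the leading short-distance behavior for all $\xi$. Its angular average is proportional to $(1+\xi)^{-1/2}$, which corrects the factor $(1+\xi/3)^{-1/2}$ used in a recent calculation of bottomonium suppression.

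## 1 Introduction

Quarkonium suppression is a standard probe of the quark-gluon plasma (QGP) formed in heavy-ion collisions [1]. The medium screens the heavy-quark potential and gives it an imaginary part $V_I$, which controls the loss of bound states [2]. Since longitudinal expansion makes the parton momenta anisotropic, both effects are needed as functions of the anisotropy parameter $\xi$ [3].

The real part is known for arbitrary $\xi$ [4]. The imaginary part was computed to first order in $\xi$ [5] and built into effective one-dimensional potentials [6]. Nopoush, Guo and Strickland [7] found the static Feynman propagator to all orders, but showed that its Fourier transform diverges at a pinch singularity. They traced this to the Weibel instability.

Two ways around the obstacle are in use. Islam [8] computes bottomonium $R_{AA}$ and $v_2$ from a model that interpolates between a truncated first-order result and a $1/\sqrt\xi$ falloff. That paper lists a derivation beyond leading order and beyond angular averaging as an open problem. Debnath, Thakur and Haque [9] add a collision kernel, and Haque [10] solves the resulting bound-state problem. Their potential exists only above a $\xi$-dependent critical collision rate.

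In this work we obtain $V_I$ without expanding in $\xi$, averaging over angles, or adding a regulator. We use the fact that the plasma has a finite age. The idea of treating an unstable QGP as an initial-value problem is not ours. Mrówczyński developed it for field fluctuations [11], and it has been applied to jet broadening [12]. Hauksson, Jeon and Gale gave a related Keldysh treatment [13]. To our knowledge, the finite all-orders potential, its decomposition, and the order-$\xi^2$ result are new. The work is analytic, and we do not recompute $R_{AA}$ or $v_2$.

Section 2 collects the static results and Section 3 solves the real-time problem. Section 4 derives the imaginary part, and Section 5 separates its static and unstable contributions. Section 6 evaluates three limits and compares them with Ref. [8]. We conclude in Section 7. Appendix A proves the late-time limit.

## 2 Isotropic potential and static anisotropic propagator

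The partons have the distribution $f_{\rm iso}\big(\sqrt{\mathbf k^2+\xi(\mathbf k\cdot\mathbf n)^2}/\lambda\big)$, with $f_{\rm iso}$ of Bose or Fermi form [3]. We write $m=m_D(\lambda)$, $\alpha=C_F\alpha_s$, $\hat r=mr$ and $\int_p=\int d^3p/(2\pi)^3$. The angles of $\mathbf r$ and $\mathbf p$ to $\mathbf n$ are $\theta$ and $\vartheta$, with $s=\sin\vartheta$ and $c=\cos\vartheta$. Brackets denote solid-angle averages. Without a subscript they refer to the parton velocity $\mathbf v$.

Define
$$\phi_n(\hat r)=2\int_0^\infty\frac{q\,dq}{(1+q^2)^n}\Big[1-\frac{\sin q\hat r}{q\hat r}\Big].$$
The isotropic result [2] and the model of Ref. [8] are
$$V_I^{\rm iso}=-\alpha\lambda\,\phi_2(\hat r),\qquad V_I^{\rm model}=\frac{V_I^{\rm iso}}{\sqrt{1+\xi/3}}.\tag{2.1}$$

The medium enters through two functions of $v_n=\mathbf v\cdot\mathbf n$,
$$\mathbf u=\frac{\mathbf v+\xi v_n\mathbf n}{(1+\xi v_n^2)^2},\qquad w=\frac1{(1+\xi v_n^2)^{3/2}}.\tag{2.2}$$
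They are the normalized radial integrals of $-\nabla_k f$ and $f(1\pm f)$. Choose axes with $\mathbf e_3=\hat{\mathbf p}$ and $\mathbf n=s\,\mathbf e_1+c\,\mathbf e_3$. For a frequency $z=p\zeta$ in the upper half-plane, let
$$\Pi_k=m^2\Big\langle\frac{v_1^k\,u_3}{v_3-\zeta}\Big\rangle,\qquad Q=p^2-z^2+m^2\langle v_1u_1\rangle-\Pi_2,$$
$$\Delta=(p^2+\Pi_0)Q+\Pi_1^2,\qquad F_0=\frac Q\Delta,\qquad F_1=\frac{\Pi_1}\Delta.\tag{2.3}$$

At $z=0$ one has $\Pi_0=m_\beta^2$, $\Pi_1=im_\delta^2$ and $Q=p^2+m_T^2$, where $m_T^2$ is $m_\alpha^2+m_\gamma^2$ in the notation of Refs. [3,7]. With $\varsigma=\xi s^2$, these known masses are
$$m_\beta^2=\frac{m^2}2\Big[\frac1{1+\varsigma}+\mathcal A+\mathcal B\Big],\qquad m_T^2=\frac{m^2}2\Big[\frac{\mathcal A}{s^2}-\frac1{1+\varsigma}-\frac{1+2\varsigma}{\varsigma}\mathcal B\Big],\qquad m_\delta^2=\frac{\pi m^2\xi sc}{4(1+\varsigma)^{3/2}},$$
$$\mathcal A=\frac{\arctan\sqrt\xi}{\sqrt\xi},\qquad \mathcal B=\frac{c\sqrt\xi}{(1+\varsigma)^{3/2}}\arctan\frac{c\sqrt\xi}{\sqrt{1+\varsigma}}.\tag{2.4}$$
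They are continued analytically for $\xi<0$.

The static prescription is $V_I=-g^2C_F\int_p(1-\cos\mathbf p\cdot\mathbf r)D$, where [7]
$$D(\mathbf p)=\frac{\pi\lambda m^2}{p}\,\frac{n_0\,(p^2+m_T^2)^2+n_2\,m_\delta^4}{(p^2+m_+^2)^2(p^2+m_-^2)^2},\qquad n_k=\int_0^{2\pi}\frac{d\varphi}{2\pi}\frac{\cos^k\varphi}{(1+\varsigma\cos^2\varphi)^{3/2}},\tag{2.5}$$
and
$$2m_\pm^2=m_\beta^2+m_T^2\pm\sqrt{(m_\beta^2-m_T^2)^2+4m_\delta^4}.$$
In the unstable directions $m_-^2<0$ [3,7,14], so the positive function $D$ has a double pole on the integration path. This is the pinch singularity.

## 3 Real-time response of the anisotropic plasma

Let the medium and a static singlet pair be present from $t=0$. At the order of one resummed gluon exchange, the modulus of the singlet amplitude is $e^{-S}$, with
$$S(\mathbf r,t)=g^2C_F\int_p(1-\cos\mathbf p\cdot\mathbf r)\,S_p(t),\qquad V_I(\mathbf r,t)=-\partial_tS.\tag{3.1}$$
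Here $S_p$ is the variance, per color and unit volume, of
$$\Phi(t)=\int_0^t dt'\,A^0(t',\mathbf p).$$
For a stationary, stable plasma, Eq. (3.1) gives the usual potential at late times.

We use the Coulomb-gauge $A^0$, which corresponds to a pair dressed by its Coulomb field. It is fixed by the charge density and is therefore gauge invariant in the linearized theory.

Hard-loop dynamics is equivalent to Maxwell's equations with current $j^\mu=\langle v^\mu W\rangle$, coupled to the Vlasov equation [3,15]
$$(\partial_t+ipv_3)W=m^2\,\mathbf u\cdot(\mathbf E+\mathbf v\times\mathbf B).\tag{3.2}$$
On states $X=(W,\mathbf E,\mathbf B)$ that obey Gauss's law, $ipE_3=\langle W\rangle$, define
$$\|X\|^2=\Big\langle\frac{|W|^2}{m^2w}\Big\rangle+|\mathbf E|^2+|\mathbf B|^2.\tag{3.3}$$

We draw each initial Fourier mode from the Gaussian weight $\exp(-\|X\|^2/\lambda)$. The first term of Eq. (3.3) encodes the particle noise $f(1\pm f)$. The other two start the soft fields at temperature $\lambda$. At $\xi=0$ this is the classical equilibrium ensemble [15].

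The vector potential along $\mathbf e_2$ drives only the part of $W$ that is odd in $v_2$, so it decouples from $A^0$. Calling the $\mathbf e_1$ component $A$, we have
$$\mathbf E=-ipA^0\mathbf e_3-\dot A\,\mathbf e_1,\qquad \mathbf B=ipA\,\mathbf e_2,$$
$$p^2A^0=\langle W\rangle,\qquad \ddot A+p^2A=\langle v_1W\rangle.$$
In terms of $U=W+m^2u_1A$, Eq. (3.2) becomes
$$(\partial_t+ipv_3)U=-ipm^2u_3\,(A^0-v_1A).$$

Take the transform $\tilde X(z)=\int_0^\infty dt\,e^{izt}X$ and eliminate $\tilde U$. This gives
$$(p^2+\Pi_0)\tilde A^0-\Pi_1\tilde A=\sigma_0,\qquad \Pi_1\tilde A^0+Q\tilde A=\sigma_1,$$
$$\sigma_0=\Big\langle\frac{iU(0)}{z-pv_3}\Big\rangle,\qquad \sigma_1=\Big\langle\frac{iv_1U(0)}{z-pv_3}\Big\rangle+\dot A(0)-izA(0).$$
Hence
$$\tilde A^0=F_0\sigma_0+F_1\sigma_1.\tag{3.4}$$

## 4 Imaginary part to all orders in $\xi$

### 4.1 Exact expression at finite time

Introduce the response functions
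$$a_k(t)=\int\frac{dz}{2\pi}\,e^{-izt}\,\frac{iF_k(z)}z,\qquad \chi(t,\mathbf v)=\int_0^td\tau\,e^{-ipv_3(t-\tau)}\big[a_0(\tau)+v_1a_1(\tau)\big].\tag{4.1}$$
The contour runs above all singularities, including the unstable pole. Since $\tilde\Phi=i\tilde A^0/z$ and $a_1(0)=0$, Eq. (3.4) gives
$$\Phi=\langle\chi W(0)\rangle+a_1\dot A(0)+\big[\dot a_1+m^2\langle u_1\chi\rangle\big]A(0).$$

The three initial data are independent. The variances of $\dot A(0)$ and $A(0)$ are $\lambda$ and $\lambda/p^2$. Gauss's law adds the rank-one term $|\langle W\rangle|^2/p^2$ to the quadratic form for $W(0)$. Inverting that form, with
$$\mu^2=m^2\langle w\rangle=\frac{m^2}{\sqrt{1+\xi}},$$
we obtain
$$\boxed{\frac{S_p(t)}\lambda=m^2\langle w|\chi|^2\rangle-\frac{m^4|\langle w\chi\rangle|^2}{p^2+\mu^2}+|a_1|^2+\frac{\big|\dot a_1+m^2\langle u_1\chi\rangle\big|^2}{p^2}.}\tag{4.2}$$

Equations (3.1), (4.1) and (4.2) determine $V_I$ by quadratures. Because $S_p$ is a variance, $e^{-S}\le1$ at all times.

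### 4.2 Absence of the pinch singularity

Poynting's theorem and Eq. (3.2) give
$$\frac d{dt}\|X\|^2=2\,{\rm Re}\Big\langle\frac{W^*}{w}(\mathbf u-w\mathbf v)\cdot(\mathbf E+\mathbf v\times\mathbf B)\Big\rangle.$$
By the Cauchy–Schwarz inequality the right side is at most $2\bar\gamma\|X\|^2$, where
$$\bar\gamma^2=\frac{m^2}2\Big\langle\frac{|\mathbf u-w\mathbf v|^2}{w}\Big\rangle.$$
This constant is finite for $\xi>-1$, vanishes at $\xi=0$, and does not depend on $\mathbf p$. Thus $\|X(t)\|\le e^{\bar\gamma t}\|X(0)\|$.

Cauchy–Schwarz and Gauss's law also give $\|X\|^2\ge|\langle W\rangle|^2(\mu^{-2}+p^{-2})$. In our ensemble, a linear functional of $X(0)$ has variance $\lambda$ times its squared norm. Applying this to $A^0=\langle W\rangle/p^2$ and to the fields, we find
$${\rm Var}\,A^0(t)\le\frac{\lambda\mu^2e^{2\bar\gamma t}}{p^2(p^2+\mu^2)},\qquad {\rm Var}\,E_i(t),\ {\rm Var}\,B_i(t)\le\lambda e^{2\bar\gamma t}.\tag{4.3}$$

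Now $|\partial_tS_p|\le2({\rm Var}\,A^0\;{\rm Var}\,\Phi)^{1/2}$, which is at most $2t$ times the first bound in Eq. (4.3). The momentum integral is elementary:
$$\boxed{|V_I(\mathbf r,t)|\le2\alpha\lambda\,\mu t\,e^{2\bar\gamma t}\Big[1-\frac{1-e^{-\mu r}}{\mu r}\Big].}\tag{4.4}$$

The integral defining $V_I$ therefore converges absolutely for every $\xi>-1$ and every $t$, and it is bounded uniformly in $\mathbf r$. The pinch comes from assuming stationary fluctuations for modes whose relaxation time is infinite.

### 4.3 The static part in closed form

Define
$$V_I^{\rm st}(\mathbf r)=-g^2C_F\,{\rm f.p.}\!\int_p(1-\cos\mathbf p\cdot\mathbf r)\,D(\mathbf p).$$
The Hadamard finite part, f.p., is the real part of the radial integral with $m_\pm^2\to m_\pm^2+i0$. Section 5 relates this function to the exact potential.

Partial fractions give
$$D=\frac{\pi\lambda m^2}p\sum_{a,b=\pm}\frac{N_{ab}}{(p^2+m_a^2)(p^2+m_b^2)},$$
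$$N_{ab}=n_0Z_aZ_b+ab\,n_2Z_+Z_-,\qquad Z_\pm=\pm\frac{m_\pm^2-m_T^2}{m_+^2-m_-^2}\in[0,1].$$

For $y=m_a^2\rho^2>0$, the standard cosine transform and its series are
$$2\int_0^\infty\frac{p\cos p\rho\;dp}{p^2+m_a^2}=-e^{-\sqrt y}{\rm Ei}(\sqrt y)-e^{\sqrt y}{\rm Ei}(-\sqrt y)=-\sum_{k\ge0}\frac{y^k}{(2k)!}\big[\ln y-2\psi(2k+1)\big],$$
where $\psi$ is the digamma function. In the difference between two masses, the $k=0$ term cancels against the 1 in $1-\cos p\rho$. For negative $y$, the finite part replaces $\ln y$ by $\ln|y|$. With $\rho=\hat{\mathbf p}\cdot\mathbf r$, we obtain
$$\boxed{V_I^{\rm st}=\alpha\lambda m^2\Big\langle\sum_{a,b}N_{ab}\frac{h(m_a^2\rho^2)-h(m_b^2\rho^2)}{m_a^2-m_b^2}\Big\rangle_{\hat p},}\tag{4.5}$$
$$h(y)=\sum_{k\ge1}\frac{y^k}{(2k)!}\big[\ln|y|-2\psi(2k+1)\big].$$
For equal masses the quotient is a derivative.

Averaging over the direction of $\mathbf r$ term by term replaces $h(m_a^2\rho^2)$ by $H(m_a^2r^2)$, where
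$$H(y)=\sum_{k\ge1}\frac{y^k}{(2k+1)!}\big[\ln|y|-2\psi(2k+2)\big].\tag{4.6}$$
Only one integral, over $\cos\vartheta$, then remains. At $\xi=0$ the result is $\alpha\lambda\hat r^2H'(\hat r^2)=-\alpha\lambda\phi_2$, as required.

The angular integrand is at worst logarithmic in $m_\pm^2$. For $\xi\ne0$, the product $m_+^2m_-^2=m_\beta^2m_T^2-m_\delta^4$ is analytic in $c$ and nonzero at $c=1$. Its zeros are therefore isolated and of finite order, so Eq. (4.5) converges for every finite $r$.

## 5 The complete anisotropic imaginary potential

We define the long-time average of a rate $\partial_tS$ as $\lim_{\epsilon\to0}\epsilon^2\int_0^\infty dt\,e^{-\epsilon t}S$. This is its average with weight $\epsilon e^{-\epsilon t}$, integrated by parts.

Appendix A proves that for each $\xi>-1$ there is a scale $\Lambda$, equal to $m$ times a function of $\xi$, such that
$$\lim_{\epsilon\to0}\int_{p>\Lambda}\Big|\,\epsilon^2\!\int_0^\infty dt\,e^{-\epsilon t}S_p(t)-D(\mathbf p)\Big|=0.\tag{5.1}$$
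Splitting Eq. (3.1) at $p=\Lambda$ gives
$$\boxed{V_I(\mathbf r,t)=V_I^{\rm st}(\mathbf r)+V_I^{\rm W}(\mathbf r,t)+R(\mathbf r,t),}\tag{5.2}$$
$$V_I^{\rm W}=-g^2C_F\,{\rm f.p.}\!\int_{p<\Lambda}(1-\cos\mathbf p\cdot\mathbf r)\,\big[\partial_tS_p-D\big].$$
The remainder $R$ is the same integral over $p>\Lambda$. By Eq. (5.1), its long-time average vanishes uniformly in $\mathbf r$. The sum (5.2) depends on neither $\Lambda$ nor the finite-part convention.

All unstable modes lie in $V_I^{\rm W}$. Its momenta are bounded, so it is an everywhere convergent power series in $\mathbf r$. Axial symmetry fixes the first term:
$$V_I^{\rm W}=-\tfrac12r^2\big[\kappa_\parallel(t)\cos^2\theta+\kappa_\perp(t)\sin^2\theta\big]+O(r^4).\tag{5.3}$$
A small pair thus feels the instability through two time-dependent coefficients, which Eq. (4.2) determines. Apart from $R$, every term that is non-analytic in $\mathbf r$ is given by Eq. (4.5).

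## 6 Results

### 6.1 Small-$\xi$ limit: the complete second order

We let $\xi\to0$ at fixed $\hat r$ and fixed
$$y_0=\frac\xi3\Big(\frac{4mt}\pi\Big)^{2/3}.$$
This keeps the number of e-foldings of the instability fixed. We average the rate over oscillations with periods much shorter than $t$, which come from the plasmon poles and the branch points $z=\pm p$. This subsection is a matched asymptotic expansion: its errors are estimated by power counting rather than bounded.

Equations (2.4) and (2.5) give
$$\frac{m_\beta^2}{m^2}=1+\xi b_1+\xi^2b_2+\dots,\qquad b_1=c^2-\tfrac23,\qquad b_2=\tfrac35-2c^2+\tfrac43c^4,$$
$$m_T^2\simeq-\tfrac13\xi m^2\cos2\vartheta,\qquad m_\delta^2\simeq\tfrac\pi4\xi m^2sc,\qquad n_0\simeq1-\tfrac34\xi s^2+\tfrac{45}{64}\xi^2s^4,\qquad n_2\simeq\tfrac12.$$

**Outer region, $p\gg\sqrt{|\xi|}\,m$.** These modes have relaxed, so $\partial_tS_p=D$. With $q=p/m$ and $Y=1+q^2$, the $\xi^2$ coefficient of $pm^2D/(\pi\lambda)$ is
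$$\frac{45s^4}{64Y^2}+\frac{\frac32s^2b_1-2b_2}{Y^3}+\frac{3b_1^2}{Y^4}+\frac{\pi^2s^2c^2}{16}\Big[\frac2{q^2Y^3}+\frac1{2q^4Y^2}\Big].$$
After partial fractions, its angular average is
$$\frac3{8Y^2}-\frac{13}{15Y^3}+\frac3{5Y^4}+\frac{\pi^2}{120}\Big[\frac1{2q^4}+\frac1{q^2Y}-\frac3{2Y^2}-\frac2{Y^3}\Big].\tag{6.1}$$
The $q^{-4}$ term makes the potential logarithmically divergent in the infrared.

**Inner region, $p\sim\sqrt{|\xi|}\,m$.** Here $z\sim1/t$, so $\zeta=O(\xi)$. Up to relative corrections of order $\xi$,
$$Q=p^2+m_T^2-i\eta z,\qquad \Delta=m^2Q,\qquad \eta=\frac{\pi m^2}{4p}.$$
Equation (4.1) then gives
$$a_0=\frac1{m^2},\qquad a_1=\frac{im_\delta^2}{m^2\eta}\,G,\qquad G=\frac{e^{\gamma t}-1}\gamma,\qquad \gamma=-\frac{p^2+m_T^2}\eta.$$

These functions vary slowly on the time scale $1/p$, so the velocity integrals localize at $v_3=0$:
$$\langle w|\chi|^2\rangle=\frac\pi p\int_0^td\tau\,\big(a_0^2+\tfrac12|a_1|^2\big),\qquad m^2\langle u_1\chi\rangle=\eta a_1.$$
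The other contributions to Eq. (4.2) are smaller by at least $1/(pt)=O(\xi)$. Using $\dot G=1+\gamma G$, we find
$$\partial_tS_p=\frac{\pi\lambda}{pm^2}\Big[1+\frac{m_\delta^4}{2p^4}K\Big],\qquad K=\frac{p^2G}\eta\Big(1-\frac{m_T^2G}\eta\Big).\tag{6.2}$$

This shows how the pinch disappears. For $\gamma<0$ and $t\to\infty$, $K$ tends to the double pole $p^4/(p^2+m_T^2)^2$ of Eq. (2.5). At the position of that pole, however, $G=t$ and $K$ is finite.

**Matching.** Set $x=q(4mt/\pi)^{1/3}$ and $y=y_0\cos2\vartheta$. Then
$$K=x^2\mathcal G\,(1+y\mathcal G),\qquad \mathcal G=x\int_0^1da\,e^{ax(y-x^2)}.$$
For a matching point $x_1\gg1$,
$$\int_0^{x_1}\frac{dx}x\,K=\ln x_1+\frac{\gamma_E}3+J(y)+o(1).\tag{6.3}$$
The first two terms come from $K|_{y=0}=1-e^{-x^3}$. Expanding in $y$ and integrating over $x$, the coefficient of $y^k$ in $J$ is
$$\frac{\Gamma(1+k/3)}{3\,k!}\Big[\int_0^1da\,a^{2k/3-1}+k\int_0^1\!da\!\int_0^1\!db\,(a+b)^{2k/3-2}\Big].$$
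Therefore
$$J(y)=\sum_{k\ge1}\frac{y^k}{k!}\,\Gamma\Big(1+\frac k3\Big)\Big[\frac1{2k}+\frac{3\,(2^{2k/3}-2)}{2\,(2k-3)}\Big],\tag{6.4}$$
which converges for all $y$.

The finite part of the corresponding static integral is $\ln x_1-\frac12\ln|y|-\frac12$. We subtract it from Eq. (6.3) and use $pr\ll1$ in the inner region:
$$V_I^{\rm W}=-\frac{\pi^2\xi^2}{32}\alpha\lambda m^2\Big\langle s^2c^2(\hat{\mathbf p}\cdot\mathbf r)^2\Big[J(y)+\frac12\ln|y|+\frac12+\frac{\gamma_E}3\Big]\Big\rangle_{\hat p}+o(\xi^2).\tag{6.5}$$
Together with Eq. (4.5), this gives the potential through second order at every orientation.

For the angular average we integrate Eq. (6.1) above the matching point $q_1$ and add Eq. (6.3). With $f=1-\sin(q\hat r)/(q\hat r)$, the two integrals not of the form $\phi_n$ are
$$2\int_0^\infty\frac{f\,dq}{qY}=-H(\hat r^2),\qquad \int_{q_1}^\infty\frac{f\,dq}{q^3}\simeq\frac{\hat r^2}6\Big[\frac{11}6-\gamma_E-\ln q_1\hat r\Big].$$
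The matching point cancels, leaving
$$\boxed{\begin{aligned}-\frac{\langle V_I\rangle_\theta}{\alpha\lambda}={}&\phi_2+\xi\Big(\frac23\phi_3-\frac12\phi_2\Big)+\xi^2\Big(\frac38\phi_2-\frac{13}{15}\phi_3+\frac35\phi_4\Big)\\&-\frac{\pi^2\xi^2}{120}\Big(H(\hat r^2)+\frac32\phi_2+2\phi_3\Big)\\&+\frac{\pi^2\xi^2\hat r^2}{720}\Big[\frac13\ln\frac{4mt}{\pi\hat r^3}+\frac{11}6-\frac{2\gamma_E}3+\bar J(y_0)\Big]+o(\xi^2),\end{aligned}}\tag{6.6}$$
where $\bar J=\frac{15}2\langle s^2c^2J(y_0\cos2\vartheta)\rangle_{\hat p}$.

The linear term agrees with Ref. [5]. It includes the $\hat r\phi_2'$ contribution that Ref. [8] derives and then omits from its model.

At second order there is no static limit. For small $|y_0|$ the time dependence is the logarithm $(\pi^2/2160)\,\xi^2\hat r^2\ln mt$. Exponential growth sets in when $\gamma_{\max}t=2(|y_0|/3)^{3/2}$ exceeds one, where $\gamma_{\max}=8|\xi|^{3/2}m/(27\pi)$.

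### 6.2 Large-$\xi$ limit

At fixed $\vartheta\ne0,\pi$, all static scales reduce to $M^2=\pi m^2/(4\sqrt\xi)$:
$$m_\beta^2\simeq M^2,\qquad m_T^2\simeq\frac{M^2}{s^2},\qquad m_\delta^2\simeq\frac{M^2c}{s^2},\qquad m^2n_0\simeq\frac{8M^2}{\pi^2s}.$$

The $1/\sqrt\xi$ law of Ref. [8] comes from expanding $D$ at fixed $p$. The leading term is proportional to $M^2/p^5$, and its contribution to $V_I$ diverges in the infrared. That expansion therefore cannot be integrated.

To see the effect, take $s\ge\frac12$ and $C_1M<p<1/r$, with $C_1$ a large constant. These modes are far from the pinch and have $D\ge{\rm const}\times\lambda M^2/p^5$. Their static contribution to $-V_I$ is at least
$$C_2\,\alpha\lambda\,(Mr)^2\ln\frac1{C_1Mr},\tag{6.7}$$
where $C_2>0$ does not depend on $\xi$. At fixed $r$ this falls only as $\xi^{-1/2}\ln\xi$. At fixed $Mr$ it does not fall at all. Strong anisotropy thus stretches the range of the static kernel to $1/M$, which an overall factor multiplying $\phi_2(mr)$ cannot reproduce.

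### 6.3 Short distances for general $\xi$

Fix $t>0$ and $\xi>-1$. Integrating Eq. (3.2) along its characteristics gives
$$\Phi=\langle\chi_f(t)W(0)\rangle+m^2\!\int_0^t\!dt'\,\big\langle\chi_f(t-t')\,\mathbf u\cdot(\mathbf E+\mathbf v\times\mathbf B)(t')\big\rangle,\qquad \chi_f=\frac{1-e^{-ipv_3t}}{ip^3v_3}.$$

The average of $\chi_f$ against a smooth function of $\mathbf v$ is a Dirichlet integral, and is $O(p^{-3})$ uniformly in time. By Eq. (4.3), the second term therefore has standard deviation $O(p^{-3})$.

In the first term, $p^4|\chi_f|^2$ is the Fejér kernel for $2\pi t\,\delta(pv_3)$. The azimuthal average of $w$ is $n_0+O(v_3^2)$, so the variance is $\pi\lambda m^2n_0t/p^5+O(p^{-6})$. Including the cross term,
$$S_p=\frac{\pi\lambda m^2n_0\,t}{p^5}+O(p^{-11/2}).$$

Both the remainder and the region $p<m$ contribute $O(r^2)$ to Eq. (3.1). The leading term gives $\alpha\lambda m^2t\,\langle n_0(\hat{\mathbf p}\cdot\mathbf r)^2\rangle_{\hat p}\ln(1/\hat r)$. Since $n_0=2\langle w\,\delta(\hat{\mathbf p}\cdot\mathbf v)\rangle$, this angular average equals $\frac12\langle w\,[r^2-(\mathbf v\cdot\mathbf r)^2]\rangle$. Hence
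$$\boxed{\frac1t\int_0^tdt'\,V_I=-\frac{\alpha\lambda}3\hat r^2\ln\frac1{\hat r}\,\Big[w_0+\frac{w_0-3w_2}2P_2(\cos\theta)\Big]+O(\hat r^2),}\tag{6.8}$$
$$w_0=\langle w\rangle=\frac1{\sqrt{1+\xi}},\qquad w_2=\langle wv_n^2\rangle=\frac1\xi\Big[\frac{{\rm arcsinh}\sqrt\xi}{\sqrt\xi}-w_0\Big].$$

This is the Coulomb logarithm familiar from anisotropic momentum broadening [16]. The derivation shows that the instability does not change its coefficient at any $\xi$. As a check, the bracket expands to $1-\xi/2+\xi P_2/5$, in agreement with Ref. [5].

At equal $\lambda$ and $m$, the leading logarithm of the model (2.1) is the true angle-averaged one multiplied by
$$\sqrt{\frac{1+\xi}{1+\xi/3}}.$$
This factor is $\sqrt{3/2}$ at $\xi=1$ and tends to $\sqrt3$ at large $\xi$. At small $\xi$ the model captures one third of the anisotropy correction to this logarithm.

The $P_2$ term also splits the P-wave widths. Its expectation value is $2/5$ for $L_z=0$ and $-1/5$ for $|L_z|=1$. The ratio of the two leading-logarithmic widths therefore tends to $4/3$ as $\xi\to\infty$.

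## 7 Conclusions and outlook

We have shown that the collisionless hard-loop plasma has a finite imaginary potential at every anisotropy once its finite age is taken into account. The exact result is Eq. (4.2), with the bound (4.4). Its static part is Eq. (4.5), and the instability adds a function that is analytic in the separation. For weak anisotropy, Eq. (6.6) can replace the interpolation (2.1) in a radial Schrödinger solver, with $t$ the age of the medium.

The calculation assumes static quarks, a homogeneous background of fixed $\xi$, and linearized fields. It stops applying when collisions, expansion or nonlinear saturation become important, and it contains no string contribution. The term $V_I^{\rm W}$ depends on the initial soft fields and on the Coulomb dressing of the pair, whereas $V_I^{\rm st}$ does not. We have reduced $V_I^{\rm W}$ to closed form only for weak anisotropy. At large $\xi$ it need not be small and must be evaluated from Eq. (4.2).

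The next steps are to carry out that evaluation, to extend the solution to an expanding background, and to compute the resulting changes in bottomonium $R_{AA}$ and $v_2$.

## Appendix A: Derivation of the late-time limit

We prove Eq. (5.1). Constants depend only on $\xi$, and ${\rm Im}\,\zeta>0$ throughout. Let $\mathcal U$ be the two half-discs $|\zeta\mp1|<\delta$, with $\delta<1/2$ chosen below. By Eq. (2.3),
$$\mathsf M\begin{pmatrix}F_0\\F_1\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix},\qquad \mathsf M=\begin{pmatrix}p^2+\Pi_0&\Pi_1\\\Pi_1&-Q\end{pmatrix},\qquad\det\mathsf M=-\Delta.$$

**Inside $\mathcal U$.** For any vector $f=(f_0,f_1)$,
$${\rm Im}(f^\dagger\mathsf Mf)={\rm Im}\,\zeta\,\Big[m^2\Big\langle u_3\frac{|f_0+v_1f_1|^2}{|v_3-\zeta|^2}\Big\rangle+2p^2\,{\rm Re}\,\zeta\,|f_1|^2\Big].$$
Let $\mathcal N(f)$ denote the same velocity average without the factor $u_3$.

At $\mathbf v=\mathbf e_3$ we have $u_3=1/(1+\xi c^2)>0$. Hence $u_3$ has a positive lower bound on some cap $v_3>1-\delta_0$, uniformly in $\vartheta$. Take $|\zeta-1|<\delta<\delta_0/2$. The region outside the cap contributes at most $C(|f_0|^2+|f_1|^2)$ in magnitude to either average. The cap contributes at least $|f_0|^2/(8\delta)$ to $\mathcal N$, because the azimuthal integral removes the cross term.

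Choose $\delta$ small enough to absorb the $|f_0|^2$ error, and then $\Lambda$ large enough to absorb the $|f_1|^2$ error. For $p\ge\Lambda$ this gives
$$|{\rm Im}(f^\dagger\mathsf Mf)|\ge C^{-1}\,{\rm Im}\,\zeta\,\big[m^2\mathcal N(f)+p^2|f_1|^2\big].\tag{A.1}$$
The same argument applies near $\zeta=-1$, where the imaginary part has the opposite sign. In particular, $\Delta\neq0$ in $\mathcal U$.

**Outside $\mathcal U$.** The $\Pi_k$ are Cauchy integrals of smooth functions, evaluated away from the endpoints. They are $O(m^2)$ and continuous up to the real axis. Also $|1-\zeta^2|\ge(1+|\zeta|^2)/C$. After enlarging $\Lambda$ if necessary,
$$F_0=\frac1{p^2}+O\Big(\frac{m^2}{p^4}\Big),\qquad |F_1|\le\frac{Cm^2}{p^4(1+|\zeta|^2)}.\tag{A.2}$$
Thus no mode with $p\ge\Lambda$ is unstable.

**The time average.** We may now apply Parseval's identity to each term of Eq. (4.2) on the line $z=\omega+i\epsilon/2$, for $0<\epsilon<\delta\Lambda$. The transforms of $\chi$, $a_1$ and $\dot a_1$ are
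$$-\frac{F_0+v_1F_1}{z(z-pv_3)},\qquad \frac{iF_1}z,\qquad F_1.$$

The line crosses $\mathcal U$ in two chords. On each, put $f=(F_0,F_1)$ in Eq. (A.1). The left side is then $|{\rm Im}F_0|$, and ${\rm Im}F_0$ has a fixed sign along the chord. Deform $\int F_0\,dz$ from the chord to the upper arc and use Eq. (A.2). The term $1/p^2$ integrates to a real number, so $\int d\omega\,|{\rm Im}F_0|\le Cm^2/p^3$. Therefore
$$\int_{\rm chords}d\omega\,\big[m^2\mathcal N(F)+p^2|F_1|^2\big]\le\frac{Cm^2}{p^2\epsilon}.$$
On the chords $|z|\ge p/2$, and each Parseval integrand is at most $C\lambda/p^4$ times this bracket. The chords thus contribute $O(\lambda\epsilon m^2/p^6)$ to $\epsilon^2\int dt\,e^{-\epsilon t}S_p$.

Off the chords, the integrands from the last three terms of Eq. (4.2) are at most $C\lambda m^4/(p^8|z|^2)$. Since $\epsilon^2\int d\omega/|z|^2=2\pi\epsilon$, they contribute $O(\lambda\epsilon m^4/p^8)$.

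What remains is the first term off the chords,
$$\lambda m^2\int\frac{d\omega}{2\pi}\,\frac{\epsilon}{\omega^2+\epsilon^2/4}\,\Big\langle w\,|F_0+v_1F_1|^2\,\frac{\epsilon}{(\omega-pv_3)^2+\epsilon^2/4}\Big\rangle.$$
By Eq. (A.2) it is at most $C\lambda m^2/p^5$. As $\epsilon\to0$, each Lorentzian tends to $2\pi$ times a delta function. The $F_k$ are continuous at $z=0$, where $F_0$ is real and $F_1$ is imaginary. The limit is therefore
$$\frac{\pi\lambda m^2}p\big[n_0F_0(0)^2+n_2|F_1(0)|^2\big]=D(\mathbf p),$$
which is the propagator of Ref. [7].

All contributions are bounded by $C\lambda m^2/p^5$, which is integrable over $p>\Lambda$. Dominated convergence gives Eq. (5.1).

## References

[1] T. Matsui and H. Satz, Phys. Lett. B 178 (1986) 416.

[2] M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP 03 (2007) 054.

[3] P. Romatschke and M. Strickland, Phys. Rev. D 68 (2003) 036004.

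[4] A. Dumitru, Y. Guo and M. Strickland, arXiv:0711.4722.

[5] A. Dumitru, Y. Guo and M. Strickland, arXiv:0903.4703. See also Y. Burnier, M. Laine and M. Vepsäläinen, arXiv:0903.3467, and O. Philipsen and M. Tassler, arXiv:0908.1746.

[6] L. Dong, Y. Guo, A. Islam, A. Rothkopf and M. Strickland, arXiv:2205.10349.

[7] M. Nopoush, Y. Guo and M. Strickland, arXiv:1706.08091.

[8] A. Islam, arXiv:2512.13377.

[9] M. Debnath, L. Thakur and N. Haque, arXiv:2504.02802.

[10] N. Haque, arXiv:2609.15505.

[11] S. Mrówczyński, arXiv:0801.0536.

[12] A. Majumder, B. Müller and S. Mrówczyński, arXiv:0903.3683; M. E. Carrington, S. Mrówczyński and B. Schenke, arXiv:1607.02359.

[13] S. Hauksson, S. Jeon and C. Gale, *Probes of the quark-gluon plasma and plasma instabilities*, Phys. Rev. C 103 (2021) 064904.

[14] M. E. Carrington, K. Deja and S. Mrówczyński, arXiv:1407.2764.

[15] J.-P. Blaizot and E. Iancu, Phys. Rept. 359 (2002) 355.

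[16] P. Romatschke, arXiv:hep-ph/0607327.
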